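# Policy with return-point hysteresis

Claude

*Autonomous unpublished manuscript*

**Abstract.** The paper solves the stochastic policy problem with Preisach hysteresis, in which a controlled scalar diffusion switches a population of tipping elements on and off. The elements may be finitely many or a continuum, they may feed back on drift and volatility, and the problem need not be concave. In general no finite-dimensional state variable summarizes the history. We prove that two functions of finitely many real variables nevertheless determine the value, the optimal policy and the Pigouvian tax after every history. They are the unique solution of a pair of first-order equations. The main tool is a new formula that gives in closed form the expected future flow of any bounded function of the memory. We then derive the dynamics of the tax, which has a drift, a diffusion and a singular term. When tipping is harmful, the singular term lowers the tax whenever elements switch, in either direction, and the tax is not an Itô process.

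## 1 Introduction

An ice sheet that is lost at one temperature comes back only at a lower one (Garbe et al. 2020). A firm that enters a market at one price leaves only at a lower one (Dixit 1989). A population of such elements is the Preisach model, the standard model of hysteresis in the natural sciences and of aggregate hysteresis in economics (Mayergoyz and Korman 2021). With $N$ elements there can be $2^N$ configurations. With a continuum, the state is a curve.

Riabov and Tsyvinski (2021) ask how to find the optimal policy, and the dynamics of the Pigouvian tax, when hysteresis rules out a recursive representation. For smooth functionals of the past they describe the effect of small hysteresis explicitly and give implicit equations for the optimum. The hysteresis of ice sheets and sunk costs lies outside their assumptions, because it depends on the input at past turning points. This paper answers their question for this kind of hysteresis, of any strength.

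The starting point is return-point memory. When the input returns to an earlier turning point, everything that happened in between is forgotten. A planner who is between two turning points $x<y$ therefore needs to know little about the older past. It is enough to know the aggregate $p$ of the elements that cannot switch inside $[x,y]$, and the continuation values $a$ and $b$ at the two ends. Let $A(x,y,p,a,b)$ and $B(x,y,p,a,b)$ be the marginal values of the input at these ends. Our main result, Theorem 1, is that they are the unique solution of
$$\partial_yA+B\,\partial_bA=0,\qquad \partial_xB-\partial_xE\cdot\partial_pB+A\,\partial_aB=0,$$
subject to a condition on the diagonal $x=y$. Here $E(x,y)$ is the mass of elements with both thresholds between $x$ and $y$. Hysteresis enters only through $E$. Preferences and technology enter only through the diagonal condition. The value and the tax after any history follow from an ordinary differential equation.

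The main difficulty is that a diffusion creates infinitely many nested turning points, so there is no innermost problem from which to start a recursion. We resolve it with a new tool, the return-point formula of Proposition 1. It solves the Poisson equation on the infinite-dimensional space of memories explicitly, for every bounded measurable right-hand side, by averaging over a uniform stick-breaking scheme.

Theorem 2 gives the dynamics of the tax. Besides the classical Euler equation, there is a term that moves on a set of times of measure zero and is driven by the number of switches, weighted by their width. The optimal tax therefore cannot be described by a drift and a diffusion coefficient.

We finally compute the stochastic hysteresis elasticity, prove that no finite-dimensional state exists, and extend the solution to Markov shocks and to an infinite horizon.

### Literature

Riabov and Tsyvinski (2021) combine the functional Itô formula (Dupire 2019; Cont and Fournié 2013) with a total derivative formula for conditional expectations. Proposition 1 plays the role of these two tools and requires no differentiability. General path-dependent control problems can be characterized by viscosity solutions on path space (Zhou 2023), but those equations remain infinite-dimensional.

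Deterministic control with hysteresis is studied by Belbas and Mayergoyz (2000) and Bagagiolo (2004). The latter treats the Preisach model and identifies the value as the viscosity solution of an infinite-dimensional Hamilton–Jacobi equation. Freidlin, Mayergoyz, and Pfeiffer (2000) study hysteresis driven by uncontrolled diffusions. Heinricher and Stockbridge (1991) control a diffusion with its running maximum, a memory of one turning point. Climate models such as Cai and Lontzek (2019) treat tipping by adding state variables. We know of no earlier exact finite-dimensional solution of a stochastic control problem with a general Preisach measure.

The closest idea comes from computer science. Hahn et al. (2022) replace the call stack of a discrete recursive Markov decision process (Etessami and Yannakakis 2015) by the vector of its exit values. Our $(a,b)$ is such a vector, and it also resembles the promised values of Abreu, Pearce, and Stacchetti (1990). Terzi and Mungan (2020) describe the nested structure of the finite Preisach model. Differentiating with respect to the ends of an interval is the method of invariant imbedding (Bellman and Wing 1975). Our contribution is the closed system for Preisach memory, the proof that it is well posed and solves the control problem, and the resulting dynamics.

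The proof of Proposition 1 uses the identity of Azéma and Yor (1979), and a limit of the kind studied for truncated variation by Łochowski and Miłoś (2013). Imhof (1992) gives a related decomposition of Brownian motion at alternating extrema.

## 2 Environment

### 2.1 Baseline setting

Let $w$ be a Brownian motion. A stock $X$, such as temperature, follows $dX_t=c_t\,dt+dw_t$. The policy $c$ measures emissions relative to their privately optimal level, and the flow payoff is $-c_t^2/2$. The problem ends at the first time $\tau$ at which $X$ reaches $0$ or $1$. The optimum is $c=0$, so $X$ is a Brownian motion.

Hysteresis will act on the stock. If it acted on the flow, a short spike could reset the memory at arbitrarily small cost.

### 2.2 Memory

**Definition 1. (Memory)** Let $J=[x,y]\subset[0,1]$ have length $L>0$. A memory in $J$ is a family $\psi=(I_\ell)_{0\le\ell\le L}$ of intervals $I_\ell=[x_\ell,y_\ell]$ of length $\ell$, increasing in $\ell$, with $I_L=J$. The point $I_0$ is its position $\xi(\psi)$. The family $(I_r)_{r\ge\ell}$ is its outer part at level $\ell$.

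The space $\Psi(J)$ of memories is compact under $\|\psi-\psi'\|=\sup_\ell|x_\ell-x'_\ell|$. We write $\Psi=\Psi([0,1])$. A dot denotes a derivative in $\ell$, so $0\le\dot y\le1$ and $\dot x=\dot y-1$. For functions, $\|\cdot\|$ is the supremum norm.

A continuous input $X$ in $J$, starting at $\xi(\psi_0)$, pushes each interval just enough to stay inside it:
$$x_\ell(t)=x_\ell(0)+R^+_\ell(t)-R^-_\ell(t),\qquad X_t\in I_\ell(t).\tag{1}$$
The continuous nondecreasing functions $R_\ell^+$ and $R^-_\ell$ start at zero and grow only when $X_t=y_\ell(t)$ and $X_t=x_\ell(t)$, respectively. Put $R_\ell=R^+_\ell+R^-_\ell$. This is the play operator. It is uniquely defined, commutes with time changes, and satisfies
$$\|\psi_t-\psi'_t\|\le\max\Big\{\|\psi_0-\psi'_0\|,\ \sup_{s\le t}|X_s-X'_s|\Big\}\tag{2}$$
(Krasnosel'skii and Pokrovskii 1989; Brokate and Sprekels 1996).

A monotone move to $\eta$ is called a *sweep*. It produces the memory $\psi^\eta$ with
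$$x_\ell(\psi^\eta)=\min\{\eta,\max\{\eta-\ell,x_\ell\}\}.$$
Sweeps preserve nesting, and by (2) so do all inputs. In $\psi^{x_\ell}$ all intervals shorter than $\ell$ have lower end $x_\ell$, and in $\psi^{y_\ell}$ they have upper end $y_\ell$. These two memories thus depend only on the outer part of $\psi$ at level $\ell$. This is return-point memory. For $\chi\in\Psi(I_\ell)$, we write $\psi\oplus\chi$ for that outer part continued by $\chi$.

A tipping element is a pair $\alpha<\beta$ in $J$. It is *on* if $\alpha<x_{\beta-\alpha}$. By (1), it is switched on when $X>\beta$, is switched off when $X\le\alpha$, and otherwise keeps its state. Let $S(\psi)$ be the set of elements in $J$ that are on. Given any finite $\mathbb R^d$-valued Borel measure $\mu$ on $\{0\le\alpha<\beta\le1\}$, define
$$P(\psi)=\mu(S(\psi)),\qquad p_\ell(\psi)=P(\psi^{x_\ell}),\qquad E(x,y)=\mu\{x\le\alpha<\beta<y\}.$$
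By nesting, the state of an element not contained in $I_\ell$ is determined by the outer part. Hence
$$P(\psi\oplus\chi)=p_\ell(\psi)+P(\chi),\qquad P(\psi^{y_\ell})=p_\ell(\psi)+E(x_\ell,y_\ell).\tag{3}$$
Also $|P(\chi)|\le|\mu|\{\beta-\alpha\le\ell\}$, which tends to zero with $\ell$.

### 2.3 General environment

Let $\psi_0=\psi\in\Psi$ and $P_t=P(\psi_t)$. Until $\tau$, the stock follows
$$dX_t=g(X_t,P_t,c_t)\,dt+\sigma(X_t,P_t,c_t)\,dw_t.\tag{4}$$
A policy is a weak solution of (4) with $c$ progressively measurable and valued in a set $\mathcal C$. With $\Gamma_t=\exp(-\int_0^t\rho(X_s,P_s,c_s)\,ds)$, the value is
$$V(\psi)=\sup\mathbb E\Big[\int_0^\tau\Gamma_tf(X_t,P_t,c_t)\,dt+\Gamma_\tau\big(a^*1_{X_\tau=0}+b^*1_{X_\tau=1}\big)\Big].\tag{5}$$

**Assumption 1.** The set $\mathcal C$ is compact metric. The functions $f,g,\sigma,\rho$ are bounded and continuous, with $\rho\ge0$ and $\inf\sigma>0$.

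This assumption holds throughout. We let $\kappa\ge1$ bound $|g|/\sigma^2$ and $\rho/\sigma^2$, and let $C$ denote positive constants.

## 3 Climate externality

### 3.1 Planner's problem with tipping elements

Add to the baseline a bounded continuous damage $h\ge0$:
$$\max_c\ \mathbb E\int_0^\tau\Big(-\tfrac12c_t^2-\epsilon h(X_t,P_t)\Big)dt.\tag{6}$$
Even for small $\epsilon$, the planner needs the expected future damage and its response to a shock. Both depend on the whole memory. We now compute them for an arbitrary flow $\varphi(\psi_t)$.

### 3.2 Expected future effects: the return-point formula

**Definition 2. (Stick-breaking)** Choose a uniform point in $J$ and shrink the upper end down to it. Choose a uniform point in what remains and shrink the lower end up to it. Continue alternately. The lengths tend to zero almost surely, so this defines a random memory. Its law is $\nu^-_J$. The mirror image, in which the lower end moves first, has law $\nu^+_J$.

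Fix a bounded Borel function $\varphi$ on $\Psi(J)$ and two end values $a,b$. For $0<\ell\le L$ put
$$K^\pm_\ell(\psi)=\int\varphi(\psi\oplus\chi)\,\nu^\pm_{I_\ell}(d\chi).\tag{7}$$
Conditioning on the first cut gives
$$\ell K^-_\ell(\psi)=\int_0^\ell K^+_r(\psi^{x_\ell})\,dr,\qquad \ell K^+_\ell(\psi)=\int_0^\ell K^-_r(\psi^{y_\ell})\,dr.\tag{8}$$
Next define
$$z_\ell=\frac{b-a}{L}+\int_\ell^L(K^+_r\dot y_r+K^-_r\dot x_r)\,dr,\qquad A_\ell=z_\ell+\ell K^-_\ell,\qquad B_\ell=z_\ell-\ell K^+_\ell,\tag{9}$$
$$a_\ell=a-\int_\ell^LA_r\dot x_r\,dr,\qquad b_\ell=b-\int_\ell^LB_r\dot y_r\,dr.\tag{10}$$
All these quantities depend only on the outer part at level $\ell$. The functions $b_\ell-a_\ell$ and $\ell z_\ell$ have the same derivative and agree at $L$, so they are equal. We call
$$U(\psi)=a_0=b_0,\qquad Z(\psi)=z_0$$
the pair *generated by* $(\varphi,a,b)$. It depends linearly on $(\varphi,a,b)$.

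**Lemma 1.** For every memory $\psi$, with position $\xi$:

(a) $a_\ell=U(\psi^{x_\ell})$, $b_\ell=U(\psi^{y_\ell})$, $A_\ell=Z(\psi^{x_\ell})$ and $B_\ell=Z(\psi^{y_\ell})$.

(b) $U(\psi^\eta)-U(\psi)=\int_\xi^\eta Z(\psi^s)\,ds$.

(c) $|Z-z_\ell|\le\ell\|\varphi\|$ and $|U-a_\ell-z_\ell(\xi-x_\ell)|\le\ell^2\|\varphi\|$.

*Proof.* The memory $\psi'=\psi^{y_\ell}$ has $\dot y_r=0$ and $\dot x_r=-1$ for $r<\ell$. So $U(\psi')=b_\ell$, and by (9) and (8),
$$Z(\psi')=z_\ell-\int_0^\ell K^-_r(\psi')\,dr=B_\ell.$$
The lower end is symmetric. This proves (a). By (a) and (10),
$$U(\psi^{y_\ell})-U(\psi)=\int_0^\ell Z(\psi^{y_r})\dot y_r\,dr.$$
The substitution $s=y_r$, and its analogue at the lower end, give (b). The first bound in (c) follows from (9). The second follows from the first and from (b) with $\eta=x_\ell$. ∎

**Proposition 1. (Return-point formula)** Let $(U,Z)$ be generated by $(\varphi,a,b)$. For every continuous semimartingale $X$ in $J$, with memory $\psi_t$,
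$$dU(\psi_t)=Z(\psi_t)\,dX_t-\varphi(\psi_t)\,d\langle X\rangle_t.\tag{11}$$

The complete proof is in Section 9.1. The idea is to replace $U$ by its linear interpolation across $I_\ell$. The interpolation has differential
$$z_\ell\,dX-\ell K^+_\ell\,dR^+_\ell-\ell K^-_\ell\,dR^-_\ell,$$
and $\ell R_\ell\to\langle X\rangle$ as $\ell\to0$.

For Brownian $X$ and $a=b=0$, the proposition gives
$$\mathbb E\Big[\int_t^\tau\varphi(\psi_s)\,ds\,\Big|\,\mathcal F_t\Big]=U(\psi_t)\qquad\text{on }\{t\le\tau\}.$$
Thus (7)–(10) express in closed form both the conditional expectation process and its diffusion coefficient $Z(\psi_t)$.

## 4 General hysteresis

### 4.1 The problem inside a loop

We return to (5). Define
$$F(\xi,p,v,z)=\max_{c\in\mathcal C}\frac{f(\xi,p,c)+g(\xi,p,c)z-\rho(\xi,p,c)v}{\sigma(\xi,p,c)^2}.\tag{12}$$
This function is continuous, $\kappa$-Lipschitz in $v$ and in $z$, and nonincreasing in $v$.

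A *loop* is a point $e=(x,y,p,a,b)\in\mathbb R^{d+4}$ with $0\le x<y\le1$. Its length is $L=y-x$ and its slope is $z=(b-a)/L$. The loop problem is to find a bounded Borel $\varphi$ on $\Psi([x,y])$ such that
$$\varphi(\psi)=F\big(\xi(\psi),\,p+P(\psi),\,U(\psi),\,Z(\psi)\big),\tag{13}$$
where $(U,Z)$ is generated by $(\varphi,a,b)$.

**Lemma 2.** The loop problem has a unique solution $\varphi_e$. It is jointly Borel in $(e,\psi)$, and $\|\varphi_e\|\le C(1+|a|+|z|)$. If two loops differ only in their end values, then $\|\varphi_e-\varphi_{e'}\|\le C(|a-a'|+|z-z'|)$. The constant does not depend on the loops.

*Proof.* In Section 9.2. ∎

### 4.2 The loop equations

Equation (13) is infinite-dimensional. We will show that it can be replaced by
$$\partial_yA+B\,\partial_bA=0,\qquad \partial_xB-\partial_xE\cdot\partial_pB+A\,\partial_aB=0,\tag{14}$$
$$A=z+L\,F(x,p,a,z)+o(L),\qquad B=z-L\,F(x,p,a,z)+o(L).\tag{15}$$
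The first equation in (14) says that the marginal value at the lower end does not change when the upper end moves, provided its continuation value is adjusted at the rate $B$. The second says the same with the ends exchanged. Since $\mu$ may have atoms, we read (14) along characteristics.

**Definition 3. (Loop equations)** Borel functions $A,B$ of a loop solve the loop equations if the following conditions hold.

(i) They are Lipschitz in $(a,b)$ with constant $C/L$, and $|A-z|+|B-z|\le CL(1+|a|+|z|)$.

(ii) $A$ is constant along solutions of $db/dy=B$ with $x,p,a$ fixed. $B$ is constant along solutions of $da/dx=A$ with $y$, $p+E(x,y)$ and $b$ fixed.

(iii) Condition (15) holds as $L\to0$, uniformly in $x$ and in bounded $(p,a,z)$.

Given a loop $e$ and a memory $\psi\in\Psi([x,y])$, condition (i) allows us to solve uniquely, from $\ell=L$ downward,
$$\dot a_\ell=A(e_\ell)\dot x_\ell,\qquad \dot b_\ell=B(e_\ell)\dot y_\ell,\qquad e_\ell=(x_\ell,y_\ell,p+p_\ell(\psi),a_\ell,b_\ell),\qquad e_L=e.\tag{16}$$

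## 5 Characterizing the general problem

### 5.1 Optimal policy

**Theorem 1. (Optimal policy)** The loop equations have exactly one solution $(A,B)$. For $\psi\in\Psi$, solve (16) from $e=(0,1,0,a^*,b^*)$. Then
$$V(\psi)=\lim_{\ell\to0}a_\ell=\lim_{\ell\to0}b_\ell.$$
The limit $Z(\psi)=\lim_{\ell\to0}(b_\ell-a_\ell)/\ell$ exists and is the marginal value of the stock, in the sense of Lemma 1(b). A policy is optimal if and only if, almost surely and for almost every $t<\tau$, $c_t$ attains the maximum in $F(X_t,P_t,V(\psi_t),Z(\psi_t))$. An optimal policy of the form $c_t=\hat c(\psi_t)$ exists.

*Proof.* **Existence.** Define
$$A(e)=z+L\int\varphi_e\,d\nu^-_{[x,y]},\qquad B(e)=z-L\int\varphi_e\,d\nu^+_{[x,y]}.$$
Lemma 2 gives (i). As $L\to0$ with $(p,a,z)$ bounded, Lemma 1(c) shows that the arguments of $F$ in (13) approach $(x,p,a,z)$ uniformly. This gives (iii).

Fix $e$ and $\psi$, and compute $a_\ell,b_\ell,A_\ell,B_\ell$ from $\varphi_e$ by (7)–(10). On the memories $\psi\oplus\chi$, these formulas reduce to the same formulas on $I_\ell$ with end values $a_\ell,b_\ell$. By (3), the function $\chi\mapsto\varphi_e(\psi\oplus\chi)$ therefore solves the loop problem for $e_\ell$. By uniqueness it equals $\varphi_{e_\ell}$. Hence
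$$A_\ell(\psi)=A(e_\ell),\qquad B_\ell(\psi)=B(e_\ell),$$
and (10) is the solution of (16).

For the memory with $x_\ell\equiv x$, equation (16) is the first characteristic equation in (ii). Lemma 1(a) gives $A(e_\ell)=Z(\psi)$ for every $\ell$. For the memory with $y_\ell\equiv y$, equation (16) is the second characteristic equation by (3), and $B(e_\ell)=Z(\psi)$ for every $\ell$. This proves (ii).

**Uniqueness.** Let $(A,B)$ be any solution and fix $e$. For each $\psi$, solve (16) and put
$$z_\ell=\frac{b_\ell-a_\ell}{\ell},\qquad k^-_\ell=\frac{A(e_\ell)-z_\ell}{\ell},\qquad k^+_\ell=\frac{z_\ell-B(e_\ell)}{\ell}.$$
These are Borel functions of the outer part, and
$$\dot z_\ell=-k^+_\ell\dot y_\ell-k^-_\ell\dot x_\ell.$$
By (i) and Gronwall's inequality, $a_\ell,z_\ell,k^\pm_\ell$ are bounded uniformly in $\ell$ and $\psi$. So $a_\ell$ and $z_\ell$ converge uniformly as $\ell\to0$, to limits $u(\psi)$ and $\zeta(\psi)$. By (iii), both $k^\pm_\ell$ converge uniformly to
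$$\varphi:=F(\xi,p+P,u,\zeta).$$

Along the memory $\psi^{x_\ell}$, condition (ii) makes $A(e_r)$ constant for $r\le\ell$. Letting $r\to0$ gives
$$z_\ell+\ell k^-_\ell(\psi)=\zeta(\psi^{x_\ell})=z_\ell+\int_0^\ell k^+_r(\psi^{x_\ell})\,dr.$$
The same argument applies at the upper end, so $k^\pm$ satisfy (8). Iterate (8) $n$ times. This expresses $k^\pm_\ell(\psi)$ as the $\nu^\pm_{I_\ell}$-average of $k^+_{\ell_n}(\psi\oplus\chi)$ or of $k^-_{\ell_n}(\psi\oplus\chi)$, where $\ell_n$ is the length after $n$ cuts. Since $\ell_n\to0$, bounded convergence shows that $k^\pm$ are the averages (7) of $\varphi$.

It follows that $(u,\zeta)$ is generated by $(\varphi,a,b)$. Thus $\varphi$ solves (13) and equals $\varphi_e$. At $\ell=L$ we recover the values $A(e),B(e)$ constructed above.

**Optimality.** Let $\varphi,U,Z$ belong to the loop $(0,1,0,a^*,b^*)$. By the first step, the limits in the theorem are $U$ and $Z$. For any policy, Proposition 1 gives
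$$d(\Gamma_tU)+\Gamma_tf\,dt=\Gamma_t\big(f+gZ-\rho U-\sigma^2\varphi\big)dt+\Gamma_t\sigma Z\,dw_t.$$
By (12) and (13), the bracket is nonpositive, and it vanishes exactly when $c_t$ is a maximizer. We have $\mathbb E\tau<\infty$ by (21) below and a time change, and $U(\psi_\tau)$ is the terminal payoff. So every policy earns at most $U(\psi)$, with equality exactly under the stated condition.

Choose a Borel maximizer $\hat c(\psi)$. Start from a Brownian input and give it the bounded drift $g/\sigma^2$, evaluated at $\hat c$, by Girsanov's theorem. Then change time so that $d\langle X\rangle=\sigma^2dt$. The memory commutes with time changes, so the result solves (4) with $c_t=\hat c(\psi_t)$. Hence $V=U$. ∎

We call $\Lambda_t=-Z(\psi_t)$ the Pigouvian tax. Suppose that $g=g_0(\xi,p)+c$ and $f=u(c)-h(\xi,p)$, and that $\sigma,\rho$ do not depend on $c$. Then the optimal $c_t$ maximizes $u(c)-\Lambda_tc$, which is the problem of an emitter who faces this tax.

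### 5.2 Dynamics of the optimal tax

**Assumption 2.** The measure $\mu$ has a bounded density, and $F$ is continuously differentiable.

We say that *tipping is harmful* if, in addition, $d=1$, the density is bounded below by a positive constant, and $F_p<0$. Define the dissipation
$$D_t=\int_0^1\ell R_\ell(t)\,d\ell.$$
By Banach's indicatrix formula, $D_t=\iint(\beta-\alpha)n_{\alpha\beta}(t)\,d\alpha\,d\beta$, where $n_{\alpha\beta}(t)$ counts the switches of the element $(\alpha,\beta)$.

**Theorem 2. (Dynamics of the tax)** Let Assumption 2 hold.

(a) The functions $V$ and $Z$ are Lipschitz on $\Psi$. Suppose also that the maximizer in (12) is unique, and that $g,\sigma$ evaluated at it are locally Lipschitz in $(\xi,p,v,z)$. Then the optimal policy is pathwise unique and adapted to $w$.

(b) On $[0,\tau]$, the process $D$ is finite, continuous, strictly increasing, and singular with respect to $dt$. There is a bounded predictable process $\lambda$ such that
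$$d\Lambda_t=2F\,dX_t+\big(F_\xi+F_vZ-2F_zF\big)\sigma^2\,dt-\lambda_t\,dD_t,\tag{17}$$
where $F$ and its derivatives are evaluated at $(X_t,P_t,V(\psi_t),Z(\psi_t))$.

(c) If tipping is harmful, $\lambda$ is bounded below by a positive constant. In particular, the tax is not an Itô process on any time interval before $\tau$.

*Proof.* In Section 9.3. ∎

The first two terms of (17) are the Euler equation without hysteresis. The sign of the third has a simple explanation. Just before an element tips, a unit of emissions may cause damage that is hard to undo, and that part of the tax disappears once it has tipped. Just before an element recovers, a unit of abatement may bring a lasting gain, and that part of the tax disappears once it has recovered.

In problem (6), with $h$ continuously differentiable and $\mathcal C$ a compact interval, (17) gives
$$\Lambda_t=\mathbb E\Big[\Lambda_\tau+\epsilon\int_t^\tau h_\xi(X_s,P_s)\,ds+\int_t^\tau\lambda_s\,dD_s\,\Big|\,\mathcal F_t\Big].$$
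Apart from its terminal value, the tax is the expected direct marginal damage plus a premium for all future switches.

## 6 Examples

### 6.1 The user's guide

First compute $F$ from (12) and $E$ from the distribution of thresholds. Then solve (14)–(15), moving from short loops to long ones. There are $d+4$ variables, whatever the number of elements. Finally, read the history through (16). Between two stored turning points one end of the loop is frozen, so (16) is a scalar equation there.

### 6.2 No hysteresis

If $\mu=0$, the variable $p$ drops out. Then (14) is the invariant imbedding system for the two-point problem $\frac12V''+F(\xi,0,V,V')=0$.

### 6.3 Stochastic hysteresis elasticity

Consider (6) with $\mathcal C=[-1,1]$. Then $F=H(z)-\epsilon h$, where $0\le H(z)\le\min\{|z|,z^2/2\}$. Lemma 3 below gives $\varphi=O(\epsilon)$. Hence $Z=O(\epsilon)$ and $\varphi=-\epsilon h+O(\epsilon^2)$. For small $\epsilon$, the optimal rule is therefore
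$$\hat c^{\,\epsilon}(\psi)=-\epsilon\int_0^1\big(K^+_\ell\dot y_\ell+K^-_\ell\dot x_\ell\big)\,d\ell+O(\epsilon^2),$$
uniformly in $\psi$, where $K^\pm$ are the averages (7) of $h(\xi,P)$. The coefficient of $\epsilon$ is the counterpart, for the feedback rule, of the elasticity of Riabov and Tsyvinski (2021). No derivative of $h$ appears in it.

### 6.4 Quadratic costs and large hysteresis

Now let $\epsilon\ge0$ be arbitrary and allow all bounded policies in (6). Let $W$ and $\tilde Z$ be the value and marginal value of the uncontrolled problem with $f=g=0$, $\sigma=1$, $\rho=\epsilon h$ and $a^*=b^*=1$. By Jensen's inequality, $W$ is bounded away from zero. By (11), the drift of $\log W(\psi_t)$ plus the flow payoff in (6) equals $-\frac12(c_t-\tilde Z/W)^2$. So the value of (6) is $\log W$ and the optimal rule is $\tilde Z/W$.

The loop problem for $W$ is linear, so $A=n^-b-m^-a$ and $B=m^+b-n^+a$, with coefficients that depend only on $(x,y,p)$. Let $\mathcal D$ be the derivative in $x$ at fixed $p+E(x,y)$. The loop equations become
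$$\partial_yn^-=-n^-m^+,\quad \partial_ym^-=-n^-n^+,\quad \mathcal Dn^+=n^+m^-,\quad \mathcal Dm^+=n^+n^-,\tag{18}$$
with $n^\pm=1/L+o(1)$ and $m^\pm-n^\pm=\epsilon h(x,p)L+o(L)$. The continuation values have dropped out.

## 7 Discussion

### 7.1 Why not use a state variable?

In a recursive representation, the current state and the future input determine all future values. No continuous finite-dimensional state has this property.

**Proposition 2.** Suppose tipping is harmful. For every continuous $\Sigma:\Psi\to\mathbb R^n$, there are two memories with the same position and the same $\Sigma$ whose values differ after some common input.

*Proof.* The memories with position $1/2$ form an infinite-dimensional convex set. By invariance of domain, $\Sigma$ takes the same value at two of them, $\psi\ne\psi'$. Drive both by one Brownian input and suppose that their values always agree. By (11), their $Z$ and $\varphi$ agree for almost every $t$. Since $F_p<0$, we get $P_t=P'_t$, and by continuity this holds for all $t\le\tau$.

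Now $P_t-P'_t$ is the mass that $(1_{S(\psi)}-1_{S(\psi')})\mu$ gives to the quadrant
$$\Big\{\alpha<\min_{s\le t}X_s,\ \beta\ge\max_{s\le t}X_s\Big\}.$$
This signed measure has a density and is carried by $\{\alpha<1/2\le\beta\}$. The pair of extrema has full support in $(0,1/2)\times(1/2,1)$, so the measure is zero. But the area of $S(\psi)\triangle S(\psi')$ is $\int|x_\ell-x'_\ell|\,d\ell>0$, a contradiction. ∎

### 7.2 Infinite horizon

Suppose that $\inf\rho>0$ and that $X$ is reflected at $0$ and $1$ instead of being stopped. Then Theorem 1 holds with $(a^*,b^*)$ determined by
$$A(0,1,0,a^*,b^*)=B(0,1,0,a^*,b^*)=0.$$
To find a solution, let $M=\|f\|/\inf\rho$. If $|a^*|,|b^*|\le M$, the stopped problem has $|V|\le M$. The numbers $A$ and $B$ are limits of difference quotients of $V$ at the two extreme memories. So $\pm A\le0$ when $a^*=\pm M$, and $\pm B\ge0$ when $b^*=\pm M$. The Poincaré–Miranda theorem gives a zero.

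At this zero, $Z$ vanishes whenever $X\in\{0,1\}$, so reflection contributes nothing to (11). The optimality step of Theorem 1 then applies on $[0,\infty)$, starting from reflected Brownian motion. It identifies $a^*$ and $b^*$ as values of the reflected problem, so the zero is unique.

### 7.3 Markov shocks

Let the coefficients also depend on a regime $i\in\{1,\dots,n\}$, which jumps at bounded continuous rates $\pi_{ij}(\xi,p,c)$. Theorem 1 holds with $a,b,A,B\in\mathbb R^n$ and
$$F_i(\xi,p,v,z_i)=\max_c\ \sigma_i^{-2}\Big(f_i+g_iz_i-\rho_iv_i+\sum_{j\ne i}\pi_{ij}(v_j-v_i)\Big).$$
Section 9.4 gives the proof. This covers finite-state productivity and preference shocks, and catastrophes whose hazard depends on $X$ and $P$.

### 7.4 What is not covered

We use one continuous state, nondegenerate noise and time-independent coefficients. With a second continuous state, such as capital or calendar time, the end values become functions of that state. We claim no finite-dimensional reduction in that case.

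## 8 Conclusion

With Preisach hysteresis the planner has to remember an unbounded list of turning points, but does not have to solve a problem on the space of such lists. Two functions of a loop determine the policy after every history. The resulting tax contains a premium for future switches, which is absent when the dependence on the past is smooth.

## 9 Appendix

### 9.1 Proof of Proposition 1

Fix $0<\ell<L$. Split time at the alternate visits of $X$ to the two ends of $I_\ell(t)$. By continuity there are finitely many phases in bounded time. In an *upward* phase $[T,T']$, the input avoids the lower end before $T'$. Then no $I_r$ with $r\ge\ell$ is pushed down, and
$$y_r(t)=\max\{y_r(T),M_t\},\qquad M_t:=y_\ell(t).$$
So $\psi_t$ has the same outer part as $\psi_T^{M_t}$, and $\psi_t^{M_t}=\psi_T^{M_t}$. In a *downward* phase these two statements hold with $M_t:=x_\ell(t)$.

Let $G$ be a bounded Borel function that is Lipschitz along sweeps. Put
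$$q_\ell(\psi)=\frac{G(\psi^{y_\ell})-G(\psi^{x_\ell})}{\ell},\qquad G^\ell(\psi)=G(\psi^{x_\ell})+q_\ell(\psi)(\xi-x_\ell).$$
In either phase, $G^\ell(\psi_t)=G(\psi_T^{M_t})+q(M_t)(X_t-M_t)$, where $q(\eta)=q_\ell(\psi_T^\eta)$. We use the Azéma–Yor identity
$$d\big[q(M)(X-M)\big]=q(M)\,dX-q(M)\,dM.$$
For smooth $q$ this is the product rule, because $(X-M)\,dM=0$. The monotone class theorem extends it to bounded $\mathcal F_T\otimes\text{Borel}$ measurable $q$. Thus, during the phase,
$$G^\ell(\psi_t)-G^\ell(\psi_T)=\int_T^tq_\ell(\psi_s)\,dX_s+\int_{M_T}^{M_t}\Big(\frac{d}{d\eta}G(\psi_T^\eta)-q_\ell(\psi_T^\eta)\Big)d\eta.\tag{19}$$

Take $G=U$, so that $q_\ell=z_\ell$. By Lemma 1, the last integrand is $B_\ell-z_\ell=-\ell K^+_\ell$ in an upward phase and $A_\ell-z_\ell=\ell K^-_\ell$ in a downward phase. Summing over phases gives
$$dU^\ell(\psi_t)=z_\ell\,dX-\ell K^+_\ell\,dR^+_\ell-\ell K^-_\ell\,dR^-_\ell.$$
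Let $Y=X-(x_\ell+y_\ell)/2$, so $|Y|\le\ell/2$. Itô's formula for $Y^2$ gives
$$\ell R_\ell(t)=\langle X\rangle_t+2\int_0^tY\,dX+Y_0^2-Y_t^2.\tag{20}$$
Hence $\ell R_\ell\to\langle X\rangle$ in probability, locally uniformly in time.

Suppose $\varphi$ is continuous. Since $\|\psi\oplus\chi-\psi\|\le\ell$, we have $K^\pm_\ell\to\varphi$ uniformly. By Lemma 1(c), $U^\ell\to U$ and $z_\ell\to Z$ uniformly. Along a subsequence, the measures $\ell\,dR_\ell$ converge weakly to $d\langle X\rangle$ almost surely, and $t\mapsto\varphi(\psi_t)$ is continuous. This proves (11) for continuous $\varphi$.

If $\varphi_n\to\varphi$ boundedly and pointwise, then (7)–(10) show that $U_n$ and $Z_n$ converge in the same way. Formula (11) passes to the limit by dominated convergence for stochastic integrals. The monotone class theorem completes the proof. ∎

### 9.2 Proof of Lemma 2

Let $X$ have unit volatility and drift bounded by $\kappa$. Let it start at $\xi\in[\alpha,\beta]\subset[0,1]$, and let $\tau_{\alpha\beta}$ be its exit time from $(\alpha,\beta)$. The solutions $u_\pm$ of $\frac12u''\pm\kappa|u'|=-1$ that vanish at $\alpha,\beta$ lie within a factor $e^\kappa$ of $(\xi-\alpha)(\beta-\xi)$. Itô's formula for $u_+(X_t)$ and for $e^{-\kappa t}u_-(X_t)$ gives
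$$C^{-1}(\xi-\alpha)(\beta-\xi)\le\mathbb E\int_0^{\tau_{\alpha\beta}}e^{-\kappa t}dt\le\mathbb E\tau_{\alpha\beta}\le C(\xi-\alpha)(\beta-\xi).\tag{21}$$

**Lemma 3.** Let $(U,Z)$ be generated by $(\varphi,a,b)$. Suppose $\varphi=k+\theta Z-\gamma U$, with Borel functions $|\theta|\le\kappa$ and $0\le\gamma\le\kappa$. Then $\|\varphi\|\le C(\|k\|+|a|+|z|)$, where $z=(b-a)/L$ and $C$ depends only on $\kappa$.

*Proof.* The pair generated by $(0,a,b)$ is $(a+z(\xi-x),z)$. Subtracting it changes $k$ by at most $C(|a|+|z|)$, so we may take $a=b=0$. By Girsanov's theorem, let $X$ have unit volatility and drift $\theta(\psi_t)$. Proposition 1 gives
$$U(\psi)=\mathbb E\int_0^{\tau_{xy}}e^{-\int_0^t\gamma}\,k(\psi_t)\,dt.$$
By (21), $\|U\|\le CL^2\|k\|$. Lemma 1(a) and (c), with $\ell=L/(2\kappa)$, give
$$\|Z\|\le\frac{2\|U\|}{\ell}+\ell\|\varphi\|\le C\|k\|+\frac{\|\varphi\|}{2\kappa}.$$
Substituting these bounds in the equation for $\varphi$ proves the claim. ∎

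Let $\mathcal N\varphi$ be the right side of (13). By Lemma 1(c) with $\ell=L$, the map $\mathcal N$ is $2\kappa$-Lipschitz on the Banach space of bounded Borel functions. Using difference quotients, we can write
$$F(\xi,p,v,z)-F(\xi,p,v',z')=\theta(z-z')-\gamma(v-v'),\qquad|\theta|\le\kappa,\quad0\le\gamma\le\kappa.\tag{22}$$
Lemma 3 then gives, for every $s\in[0,1]$,
$$\|\varphi-\varphi'\|\le C\,\|(\varphi-s\mathcal N\varphi)-(\varphi'-s\mathcal N\varphi')\|.$$
If $\mathrm{Id}-s\mathcal N$ is bijective, the contraction principle shows that $\mathrm{Id}-s'\mathcal N$ is bijective for $s'\in[0,1]$ with $|s'-s|\le1/(4\kappa C)$. Starting from $s=0$, we reach $s=1$ in finitely many steps. This gives existence and uniqueness.

The steps do not depend on $e$. After an affine identification of $\Psi([x,y])$ with $\Psi$, all the Picard iterates started from zero are jointly Borel in $(e,\psi)$, and so are their limits. Finally, $F(\cdot,\cdot,0,0)$ is bounded. So the two estimates follow from (22) and Lemma 3, applied to $\varphi_e$ and to $\varphi_e-\varphi_{e'}$. ∎

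### 9.3 Proof of Theorem 2

Write $\varphi=F(\xi,P,V,Z)$ and $\Theta=F_\xi+F_vZ-2F_zF$. The arguments of $F$ stay in a compact set.

**Step 1: two memories at one position.** Let $\psi,\psi'$ have position $\xi$, and let $\Delta=S(\psi)\triangle S(\psi')$. We claim that
$$|V(\psi)-V(\psi')|\le C\iint_\Delta(\xi-\alpha)(\beta-\xi)\,d\alpha\,d\beta.\tag{23}$$
We also claim that, if tipping is harmful and $S(\psi)\subset S(\psi')$, then $V(\psi)-V(\psi')$ is at least $C^{-1}$ times this integral.

Drive both memories by one Brownian input. They coincide at $\tau$. By (11), (22) and Girsanov's theorem,
$$V(\psi)-V(\psi')=\mathbb E\int_0^\tau e^{-\int_0^t\gamma}\big[F(X_t,P_t,V_t,Z_t)-F(X_t,P'_t,V_t,Z_t)\big]dt,$$
under a law in which the drift of $X$ is bounded by $\kappa$. Here $V_t=V(\psi_t)$ and $Z_t=Z(\psi_t)$. An element outside $\Delta$ always has the same state in both memories. An element in $\Delta$ keeps its two states until $\tau_{\alpha\beta}$, after which they agree. Both claims follow from Fubini's theorem and (21).

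The area of $\Delta$ is at most $\|\psi-\psi'\|$. Together with Lemma 1(b), this shows that $V$ is Lipschitz on $\Psi$. By Lemma 1(a), each $z_\ell$ is continuous. So are the uniform limit $Z$, and hence $\varphi$ and $\Theta$.

**Step 2: the derivative of $Z$ along a sweep.** Fix $\psi$. For $\eta\ge\xi$ put
$$v(\eta)=V(\psi^\eta),\qquad\zeta(\eta)=Z(\psi^\eta),\qquad r(\eta)=\sup\{r:y_r(\psi)\le\eta\}.$$
We claim that $\zeta$ is Lipschitz, uniformly in $\psi$, and that almost everywhere
$$\zeta'(\eta)=-2\varphi(\psi^\eta)+j(\eta),\qquad|j(\eta)|\le Cr(\eta)^2,\tag{24}$$
with $j\ge C^{-1}r^2$ if tipping is harmful.

Let $\eta'=\eta+\delta$, and let $\tilde\psi=(\psi^{\eta'})^\eta$ be the result of sweeping up to $\eta'$ and back to $\eta$. Then $S(\psi^\eta)\subset S(\tilde\psi)$. The difference lies in
$$\{\alpha<\eta\le\beta<\eta',\ \beta-\alpha\le r(\eta')\}$$
and contains the same set with $r(\eta)$ in place of $r(\eta')$. By Step 1, the number $Q=V(\psi^\eta)-V(\tilde\psi)$ satisfies $|Q|\le C\delta^2r(\eta')^2$. If tipping is harmful, it also satisfies $Q\ge C^{-1}\delta^2(r(\eta)-\delta)_+^2$.

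For $u\le\delta$, the interval of length $u$ in $\psi^{\eta'}$ is $[\eta'-u,\eta']$. By Lemma 1(a),
$$Z\big((\psi^{\eta'})^{\eta'-u}\big)-\zeta(\eta')=A_u-B_u=2u\big(\varphi(\psi^{\eta'})+o(1)\big).$$
Integrating in $u$ by Lemma 1(b) gives
$$\omega(\eta,\eta'):=v(\eta)-v(\eta')+\delta\zeta(\eta')=Q-\delta^2\big(\varphi(\psi^{\eta'})+o(1)\big).\tag{25}$$
In particular, $|\omega(\eta,\eta')|\le C(\eta'-\eta)^2$. The identity
$$\delta\big(\zeta(\eta+\delta)-\zeta(\eta)\big)=\omega(\eta-\delta,\eta+\delta)-\omega(\eta-\delta,\eta)-\omega(\eta,\eta+\delta)$$
and continuity show that $\zeta$ is Lipschitz. Since $v'=\zeta$, at a point $\eta'$ where $\zeta$ is differentiable we have $\omega(\eta'-\delta,\eta')=\frac12\delta^2\zeta'(\eta')+o(\delta^2)$. So (25) gives (24) with $j=\lim2Q/\delta^2$. The lower bound holds at those points where the monotone function $r$ is also continuous.

For a downward sweep, put $r(\eta)=\sup\{r:x_r(\psi)\ge\eta\}$. The round trip now switches elements off, so $Q$ has the opposite sign. We obtain $\zeta'=-2\varphi-j$, with the same bounds on $j$.

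**Step 3: proof of (a).** By Step 2, it suffices to bound $|Z(\psi)-Z(\psi')|$ for memories with a common position. Let $\delta=1/n$. Round each $x_{k\delta}$ down to a multiple of $\delta$ and interpolate linearly. This gives grid memories with a common position. Since $Z$ is continuous, it is enough to prove the bound $C(\|\psi-\psi'\|+\delta)$ for them.

Two such memories are lattice paths with the same endpoints. They are joined by flips, each of which changes a single $x_{k\delta}$ by $\delta$, with $|x_{k\delta}-x'_{k\delta}|/\delta$ flips at level $k$. At most one flip has $k=1$. It changes $Z$ by $O(\delta)$, by Lemma 1(c) with $\ell=2\delta$.

A flip with $k\ge2$ leaves the memory inside $I_\ell$ unchanged, where $\ell=(k-1)\delta$. It affects only elements in $[x_\ell-\delta,x_\ell]\times[y_\ell,y_\ell+\delta]$. So $p_\ell$ changes by $O(\delta^2)$. By (23), $a_\ell$ and $b_\ell$ change by $O(\delta^3\ell)$, and hence $z_\ell$ changes by $O(\delta^3)$. By Lemma 3, the solutions of the two loop problems on $I_\ell$ differ by $O(\delta^2)$. By Lemma 1(c), so do the two values of $Z$. There are at most $\|\psi-\psi'\|/\delta^2$ flips, which gives the bound.

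Under the additional hypothesis, (2) shows that the coefficients of the closed-loop equation (4) are Lipschitz functionals of the path of $X$. That equation therefore has a pathwise unique strong solution up to $\tau$. By Theorem 1, every optimal policy solves it.

**Step 4: the process $D$.** By (20), $\mathbb E[\ell R_\ell(\tau)]\le C$. So $D_\tau$ is finite, and $D$ is continuous by dominated convergence. The process $R_\ell$ grows on any time interval on which $X$ oscillates by more than $\ell$. So $D$ is strictly increasing.

The measure $dR_\ell$ is carried by $\{t\le\tau:X_t\in\partial I_\ell(t)\}$. This set is Lebesgue null, by the occupation formula for $X-x_\ell$. By nesting, it grows as $\ell$ decreases. The union of these sets over $\ell=1/n$ is therefore a null set that carries $dD$.

**Step 5: proof of (17) and (c).** Let $\psi'=\psi\oplus\chi$ have position $\xi'$, where $\chi\in\Psi(I_\ell)$. By (3), Lemma 1(c), (9) and the continuity of $\varphi$, we have, uniformly,
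$$P(\psi')-P(\psi)=O(\ell^2),\qquad V(\psi')-V(\psi)=Z(\psi)(\xi'-\xi)+O(\ell^2),$$
$$Z(\psi')-Z(\psi)=-2\varphi(\psi)(\xi'-\xi)+o(\ell).$$
Hence $\varphi(\psi')=\varphi(\psi)+\Theta(\psi)(\xi'-\xi)+o(\ell)$. The laws $\nu^\pm$ are mirror images, so the two means of $\xi'$ add up to $x_\ell+y_\ell$. Therefore
$$K^+_\ell+K^-_\ell=2\varphi+\Theta\,(x_\ell+y_\ell-2\xi)+o(\ell).$$

Apply (19) with $G=Z$, for which $q_\ell=-(K^+_\ell+K^-_\ell)$. By Step 2, the last integrand is $j-\ell\Theta+o(\ell)$ in an upward phase and $-j+\ell\Theta+o(\ell)$ in a downward phase. Thus
$$dZ^\ell(\psi_t)=q_\ell\,dX-\big(\Theta+o(1)\big)\ell\,dR_\ell+j\,dR_\ell.$$
Letting $\ell\to0$ as in Section 9.1, we find that $\int_0^tj\,dR_\ell$ converges in probability to the continuous adapted process
$$N_t=Z(\psi_t)-Z(\psi_0)+2\int_0^t\varphi\,dX+\int_0^t\Theta\,d\langle X\rangle.$$

During a phase, an interval of length $u\ge\ell$ moves together with $I_\ell$ when $u\le r(M_t)$, and is otherwise at rest. Writing $r^2=\ell^2+\int_\ell^r2u\,du$ gives
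$$\int_0^tr^2\,dR_\ell=\ell^2R_\ell(t)+2\int_\ell^1uR_u(t)\,du\longrightarrow2D_t.$$
By (24), $|N_t-N_s|\le C(D_t-D_s)$ for all $s<t$. If tipping is harmful, then also $N_t-N_s\ge C^{-1}(D_t-D_s)$. So $dN=\lambda\,dD$ for a predictable $\lambda$ with the stated bounds. Since $\Lambda=-Z$, this is (17). The last assertion of (c) follows from Step 4 and the uniqueness of the semimartingale decomposition. ∎

### 9.4 Proof for Markov shocks

Apply (7)–(10) to each component, and enlarge $\kappa$ if necessary. A difference of two values of $F_i$ lies between the corresponding differences of the two maximizing affine functions. So (22) is replaced by
$$\theta_i(z_i-z'_i)-\gamma_i(v_i-v'_i)+\sum_{j\ne i}\gamma_{ij}(v_j-v'_j),\qquad\gamma_{ij}\ge0,\quad\sum_{j\ne i}\gamma_{ij}\le\gamma_i\le\kappa.$$
In the proof of Lemma 3, the representation of component $i$ now gives
$$|U_i|\le CL^2\|k\|+\mathbb E\big[1-e^{-\kappa\tau_{xy}}\big]\max_j\|U_j\|.$$
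By Jensen's inequality and (21), the expectation is at most $1-e^{-C}<1$. Thus $\|U\|\le CL^2\|k\|$ again. Lemmas 2 and 3, and the existence and uniqueness steps of Theorem 1, follow as before.

For optimality, let $i_t$ be the regime and apply the product rule to $\sum_i1_{\{i_t=i\}}U_i(\psi_t)$. The compensator of the jumps supplies the new term in $F_i$. To construct the optimal policy, start from a Brownian motion and an independent chain with unit rates. Change the drift to $g_i/\sigma_i^2$ and the rates to $\pi_{ij}/\sigma_i^2$ by Girsanov's theorem, and then change time. ∎
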